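# Decay of correlations, charge stiffness and diffusion in the strongly kicked t-V model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kicked $t$-$V$ model of spinless fermions on the infinite lattice $\mathbb Z^d$ at infinite temperature, for any dimension $d\ge1$, density $\rho$ and non-trivial interaction $V$. Exponential decay of the current correlation at large hopping $t$ has so far been a numerical observation. We prove that the normalized correlation after $m$ kicks equals $[1-4\rho(1-\rho)\sin^2(V/2)]^{(2d-1)m}$, up to an error $K^mt^{-d/3}$. It follows that the charge stiffness, an *infinite-time* quantity, is $O(1/\log t)$. We also derive the *diffusion equation* for density correlations, with an explicit diffusion constant, on times up to order $\log t$. With damping as weak as an inverse power of $t$, the exponential law holds for all times and fixes the Kubo conductivity. The results follow from one inequality in the Fock space of observables, which shows that an interaction kick cannot refocus a dispersed operator.

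## I. Introduction

The transport laws of statistical physics require a large isolated system to forget its initial currents. For a given interacting quantum system with no randomness, this loss of memory is rarely proved. It is measured by the correlation functions

$$
C_{AB}(q,m)=\sum_{x\in\mathbb Z^d}e^{-iq\cdot x}\,\omega\big((\tau_xA)^\dagger B(m)\big),\qquad C_A(m)=C_{AA}(0,m). \tag{1}
$$

Here $\omega$ is the infinite-temperature state of density $\rho$, $\tau_x$ is a translation, and $m$ counts periods of the drive. The observables $A,B$ are local and *neutral* (they conserve particle number), with their means subtracted. The *stiffness*

$$
D_A=\lim_{M\to\infty}\frac1{2M+1}\sum_{|m|\le M}C_A(m) \tag{2}
$$

measures permanent memory. For the current $J$, a positive $D_J$ means ballistic transport.

Prosen [1] studied these quantities numerically in the kicked $t$-$V$ chain. He found a plateau in $C_J(m)$ for weak and moderate kicks, and exponential decay for large $t$. He proposed $D_J$ as the order parameter of a transition between the two regimes, and conjectured that non-ergodicity persists in a neighbourhood of any integrable system.

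Later work has addressed both regimes. For weak kicks, heating is provably exponentially slow [2], although it is expected to occur eventually [3]. For strong kicks, decay rates have been interpreted as Ruelle–Pollicott resonances and computed from truncated propagators [4].

Decay of correlations has been proved for dual-unitary circuits [5] and Clifford automata [6], and diffusion for certain integrable models [7]. These proofs use special algebraic structure which the kicked $t$-$V$ model lacks. Almost all circuits in suitable families have no strictly local charges [8], but this does not bound $D_J$, to which pseudo-local charges also contribute. We know of no earlier proof of a decay law, or of a small stiffness, for the model of Ref. [1].

To state our result, put

$$
\chi=\rho(1-\rho),\qquad r=1-4\chi\sin^2(V/2),\qquad r_1=r^{2d-1},\qquad \varepsilon=t^{-d/3}.
$$

Let $S(q,m)=\chi^{-1}C_{n_0n_0}(q,m)$ be the normalized density correlation. Constants $K$ depend only on $d$. Constants $K'$ may also depend on $\rho$, $V$ and the observables, but never on $t$ or $m$. Both may change from line to line.

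**Theorem.** *Let $d\ge1$, $0<\rho<1$, $V\notin2\pi\mathbb Z$ and $t\ge2$.*

*(i) For all $m\ge0$,*
$$
\left|\frac{C_J(m)}{C_J(0)}-r_1^{\,m}\right|\le K^m\varepsilon .
$$
*The same holds for the kinetic energy.*

*(ii) The charge stiffness obeys*
$$
\frac{D_J}{C_J(0)}\le\frac{K}{(1-r)\log t}.
$$
*For every local neutral $A$, one has $0\le D_A-\chi|\partial_\rho\omega(A)|^2\le K'/\log t$, where $\partial_\rho\omega(A)$ is the derivative of its mean with respect to the density.*

*(iii) For all $q$ and all $m\ge1$,*
$$
\Big|S(q,m)-e^{-m\mathcal D\sum_j4\sin^2(q_j/2)}\Big|\le\frac{K'}m+K^m\varepsilon,\qquad \mathcal D=\frac{t^2}{4}\,\frac{1+r_1}{1-r_1}.
$$

*(iv) Let $C_J^\eta$ be the current correlation when each site exchanges particles with a reservoir at rate $2\eta$ (Sec. VI). There is $\gamma=\gamma(d,\rho,V)>0$ such that, for $t^{-\gamma}\le\eta\le1$,*
$$
\sum_{m=0}^\infty\left|\frac{C^\eta_J(m)}{C_J(0)}-e^{-2\eta m}r_1^{\,m}\right|\le K'\eta .
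$$

Parts (i)–(iii) concern the isolated system, with no averaging over parameters and no smallness of $V$. Parts (i) and (iii) are informative for $m\le c\log t$. The term $\chi|\partial_\rho\omega(A)|^2$ in (ii) is the stiffness forced by particle conservation, so every other contribution disappears as $t\to\infty$. We do not prove that $D_J$ is exactly zero at finite $t$.

Several ideas behind the proof are known. Dispersion under free evolution destroys local non-Gaussian correlations [9]. Observables can be graded by their number of fermion factors, with interactions acting by branching [10]. A large propagation velocity opens a window of exponential operator growth [11]. The new ingredient is Lemma 2, which controls the return of branched operators through repeated kicks, even in one dimension. Our scaling resembles the derivation of Brownian motion from hard spheres [12], where time also diverges slowly with the scaling parameter.

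In Sec. II we define the model. In Sec. III we prove that the dynamics of fermion bilinears is asymptotically Markovian. We apply this to correlations and stiffness in Sec. IV, to diffusion in Sec. V, and to operator growth and conductivity in Sec. VI. Sec. VII discusses the conjecture of Ref. [1] and what remains open.

## II. The Model

Let $c_x,c_x^\dagger$ be canonical fermion operators, $n_x=c_x^\dagger c_x$, and let $|x|$ be the $\ell^1$ norm on $\mathbb Z^d$. The Floquet operator is $U=e^{-iW}e^{-iT}$, with

$$
T=-\frac t2\sum_{|x-y|=1}c^\dagger_xc_y,\qquad W=V\sum_{\langle xy\rangle}n_xn_y .
$$

The first sum is over ordered pairs and the second over bonds. The current has density $j_x=\frac i2(c_x^\dagger c_{x+e_1}-{\rm h.c.})$, and $C_J(0)=\chi/2$. For $V\in2\pi\mathbb Z$ the model is free and $D_J=C_J(0)$.

As in Ref. [1], a hat denotes a map acting on observables. On the infinite lattice $A(m)=\hat U^mA$, where $\hat U=\hat U_T\hat U_W$ is the product of the automorphisms

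$$
\hat U_Wc_x=c_x\prod_{|y-x|=1}e^{-iVn_y},\qquad \hat U_Tc_x=\sum_yu_t(x-y)\,c_y . \tag{3}
$$

Here $u_t(x)=\prod_ji^{x_j}\mathcal J_{x_j}(t)$, and $\mathcal J_n$ is the Bessel function. Both maps preserve the product state $\omega$. For local $A$, the operator $A(m)$ is a polynomial with summable coefficients. Hence (1) converges absolutely and is continuous in $q$.

Landau's bound $|\mathcal J_n(s)|\le0.79\,s^{-1/3}$, valid for all integers $n$ and all $s>0$ [13], gives

$$
\sup_x|u_{st}(x)|\le\varepsilon\qquad(s=1,2,\dots). \tag{4}
$$

This is the only place where large $t$ enters.

Ref. [1] defines $C_J$ as a limit of periodic systems with fixed particle number. The two definitions agree. Indeed, $j_x$ is off-diagonal in the occupation basis, so its correlation with a neutral operator supported elsewhere vanishes in both ensembles. By the Lieb–Robinson bound, the sum over $x$ then converges uniformly in the system size. Each term tends to its value in $\omega$. The same applies to the kinetic energy.

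## III. Dynamics in Operator Space

### A. The Fock space of observables

Give observables the scalar product $\langle A,B\rangle=\omega(A^\dagger B)$. On one site, the four operators

$$
1,\qquad \frac{c_x^\dagger}{\sqrt{1-\rho}},\qquad \frac{c_x}{\sqrt\rho},\qquad \frac{n_x-\rho}{\sqrt\chi}
$$

are orthonormal. We regard them as the states of two fermionic *modes* $(x,+)$ and $(x,-)$. They are, respectively, the empty state, the two singly occupied states, and the doubly occupied state.

Their products over sites, the Wick monomials, form an orthonormal basis. The Hilbert space of observables is therefore a fermionic Fock space over $\ell^2(\mathbb Z^d\times\{\pm\})$, whose vacuum $\Omega$ is the identity operator [14]. We write $a^\dagger_{x,\sigma},a_{x,\sigma}$ for its creation and annihilation operators. Its number operator $\mathcal N$ is called the *degree*, and basis vectors are called *configurations*.

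Both maps in (3) are unitary on this space and fix $\Omega$. The free map $\hat U_T$ commutes with Wick ordering. It is the second quantization of convolution by $\bar u_t$ and $u_t$, and it preserves the degree.

The kick $\hat U_W$ is a product of commuting even unitaries, one for each bond. Each acts on the four modes of its bond and fixes their vacuum. The kick enlarges the support of a configuration only by neighbouring sites, so it multiplies the degree by at most $4d+2$.

Put $\tilde a_{x,\sigma}=\hat U_W^{-1}a_{x,\sigma}\hat U_W$. This is an odd polynomial in the modes within distance 1 of $x$, and it annihilates $\Omega$. In normal order, each of its monomials therefore contains an annihilator. We call such a monomial

- *mixed* if it also contains a creator;
- *absorbing* if it contains no creator and at least two annihilators.

By (3), the degree-one part of $\hat U_Wc_x$ is $\alpha_-c_x$, where $\alpha_-=(1-\rho+\rho e^{-iV})^{2d}$. Similarly, $c_x^\dagger$ acquires the factor $\alpha_+=\bar\alpha_-$. Thus

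$$
\tilde a_{x,\sigma}=\alpha_\sigma a_{x,\sigma}+M_{x,\sigma}+Z_{x,\sigma},\qquad|\alpha_\sigma|\le1, \tag{5}
$$

where $M$ is a sum of mixed monomials and $Z$ is a sum of absorbing ones. Since $\tilde a$ has norm one and involves a bounded number of modes, the number of these monomials and their coefficients are bounded by $K$.

### B. A kick cannot refocus a dispersed observable

For a family of vectors, write $[\![\varphi_x]\!]=(\sum_x\|\varphi_x\|^2)^{1/2}$. Define two seminorms:

$$
\mu_0(\psi)=\max_{|e|\le4,\ \sigma,\sigma'}[\![a_{x,\sigma}a_{x+e,\sigma'}\psi]\!],\qquad
\mu(\psi)=\sup_{s\ge0,\ e,\ \sigma,\sigma'}[\![a_{x,\sigma}a_{x+e,\sigma'}\hat U_T^s\psi]\!].
$$

The first detects pairs of modes that are close now. The second detects pairs at any prescribed separation after any integer number $s$ of free steps. Clearly $\mu_0\le\mu$. We think of $\psi$ as *dispersed* when $\mu(\psi)$ is small.

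Call a kernel $w\in\ell^1(\mathbb Z^d)$ *spread* if convolution by $w$ is unitary and $\sup|w|\le\varepsilon$. For a family of operators $p_y$, put $p[w]_x=\sum_yw(x-y)p_y$. By (4), for $s\ge1$,

$$
a_{x,\sigma}a_{x+e,\sigma'}\hat U_T^s=\hat U_T^s\,a_\sigma[w]_x\,a_{\sigma'}[w']_x \tag{6}
$$

with spread kernels $w,w'$. For any spread $w$, the operators $a_\sigma[w]_x$ and $\tilde a_\sigma[w]_x$ have norm one.

**Lemma 1.** *Let $\psi$ have degree at most $n$, where $n\ge1$. Let $p_y$ be the translates of one normally ordered monomial whose support has diameter at most 4.*

*(a) If $p$ is mixed, then for any bounded $h$,*
$$
\Big\|\sum_yh(y)p_y\psi\Big\|^2\le Kn\sum_y|h(y)|^2\|p_y\psi\|^2,\qquad \sum_y\|p_y\psi\|^2\le n\|\psi\|^2 .
$$

*(b) If $p$ is absorbing and convolution by $h$ is a contraction, then $[\![p[h]_x\psi]\!]\le\mu_0(\psi)$.*

*Proof.* (a) A configuration occurs in $p_y\psi$ only if it contains the mode created by the leftmost factor of $p_y$. It has at most $n+K$ modes, so it occurs for at most $n+K$ values of $y$. The Cauchy–Schwarz inequality, applied to each configuration, gives the first bound. The second holds because the rightmost factor of $p_y$ is an annihilator and the other factors are contractions.

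(b) We have $[\![p[h]_x\psi]\!]\le[\![p_x\psi]\!]$. Now discard all but the two rightmost annihilators. ∎

**Lemma 2.** *Let $\psi$ have degree at most $n$, where $n\ge1$, and let $w,w'$ be spread. Then*

$$
\big[\!\big[\big(\tilde a_\sigma[w]_x\tilde a_{\sigma'}[w']_x-\alpha_\sigma\alpha_{\sigma'}a_\sigma[w]_xa_{\sigma'}[w']_x\big)\psi\big]\!\big]\le K\mu_0(\psi)+K\varepsilon n^{3/2}\|\psi\|. \tag{7}
$$

*Proof.* Suppress the indices and let a prime mark the second factor. By (5),

$$
\tilde a\tilde a'-\alpha\alpha'aa'=\big(M\tilde a'-\alpha M'a\big)+\big(\alpha aZ'-\tilde a'Z\big)+\big(\{Z,\tilde a'\}+\alpha\{a,M'\}\big).
$$

We bound the three brackets in turn.

*First bracket.* By Lemma 1(a) and $|w|\le\varepsilon$, the operator $M[w]_x$ has norm at most $K\varepsilon n$ on vectors of degree at most $n+K$. Moreover,

$$
[\![\tilde a_{\sigma'}[w']_x\psi]\!]=[\![a_{x,\sigma'}\hat U_W\psi]\!]\le K\sqrt n\,\|\psi\|.
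$$

The term $M'a$ is treated in the same way. This bracket contributes at most $K\varepsilon n^{3/2}\|\psi\|$.

*Second bracket.* The left factors are contractions, and Lemma 1(b) applies to the right factors. The contribution is at most $K\mu_0(\psi)$.

*Third bracket.* Odd operators on disjoint sets of modes anticommute. Each anticommutator therefore has the form

$$
\sum_{|z|\le2}\sum_yh_z(x-y)\,\{p_y,p'_{y+z}\},\qquad h_z(x)=w(x)w'(x-z).
$$

The operator $\{p_y,p'_{y+z}\}$ is even, annihilates $\Omega$, and has support of diameter at most 4. It is thus a bounded sum of mixed and absorbing monomials.

We have $\|h_z\|_{\ell^1}\le1$, so the absorbing monomials contribute at most $K\mu_0(\psi)$ by Lemma 1(b). We also have $\sum_x|h_z(x)|^2\le\varepsilon^2$. Summing the first bound of Lemma 1(a) over $x$ shows that the mixed monomials contribute at most $K\varepsilon n\|\psi\|$. ∎

By (6), $\mu(\hat U\psi)$ is a supremum of the quantities $[\![\tilde a_\sigma[w]_x\tilde a_{\sigma'}[w']_x\psi]\!]$, with kernels belonging to times $s\ge1$. The same expression without tildes is at most $\mu(\psi)$. Lemma 2 therefore gives the closed inequality

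$$
\mu(\hat U\psi)\le K\mu(\psi)+K\varepsilon n^{3/2}\|\psi\|. \tag{8}
$$

The degree $n$ does not multiply $\mu(\psi)$ here. This is why the accumulated error will be only exponential in time.

### C. Markov property of the bilinear sector

We now restrict to neutral vectors orthogonal to $\Omega$. Their degrees are $2,4,6,\dots$. Let $\hat P$ project onto degree two, which has the orthonormal basis

$$
E_{xy}=(c_x^\dagger c_y-\rho\,\delta_{xy})/\sqrt\chi .
$$

For a local $B$ of zero mean and $f\in\ell^2(\mathbb Z^d)$, write $B_f=\sum_yf(y)\tau_yB$. Then $\|B_f\|\le K'\|f\|$.

The next lemma shows that whatever leaves the bilinear sector is dispersed.

**Lemma 3.** *If $\varphi=\hat P\varphi$, then $\mu((1-\hat P)\hat U\varphi)\le K\varepsilon\|\varphi\|$. If $\varphi=B_f$, then $\mu((1-\hat P)\hat U\varphi)\le K'\varepsilon\|f\|$.*

*Proof.* Since $\hat P$ commutes with $\hat U_T$, it suffices by (6) to bound $[\![a_\sigma[w]_xa_{\sigma'}[w']_x(1-\hat P)\hat U_W\varphi]\!]$.

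Let $\varphi=B_f$. Then $(1-\hat P)\hat U_W\varphi$ is a finite combination of vectors $X_f$, where $X$ is a Wick monomial of degree at least four. The two annihilators remove two factors of $X$, at sites $z_1,z_2$. Each choice of factors leaves a term

$$
\pm\sum_yf(y)\,w(x-y-z_1)\,w'(x-y-z_2)\,\tau_yX' .
$$

The remaining monomial $X'$ is non-trivial, so its translates are orthonormal. The squared norm, summed over $x$, is therefore at most $\varepsilon^2\|f\|^2$. This proves the second claim.

For bilinear $\varphi$, split its expansion in the $E_{xy}$ into a near part, with $|x-y|\le4$, and a far part. The near part is a sum of boundedly many vectors $(E_{z0})_{f_z}$. The preceding argument applies to them, with constants depending only on $d$.

The far part $\varphi_{\rm far}$ has $\mu_0(\varphi_{\rm far})=0$. Apply $\hat U_W$ to the vectors in (7). In abbreviated notation this gives

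$$
[\![\,aa'\hat U_W\varphi_{\rm far}-\alpha\alpha'\hat U_W\,aa'\varphi_{\rm far}\,]\!]\le K\varepsilon\|\varphi\|.
$$

The second term is a multiple of $\Omega$. The component of the first term orthogonal to $\Omega$ is exactly $aa'(1-\hat P)\hat U_W\varphi_{\rm far}$. Projecting onto $\Omega^\perp$ completes the proof. ∎

**Proposition 4.** *Let $\hat L=\hat P\hat U\hat P$. For $m\ge1$,*

$$
\|\hat P\hat U^m\hat P-\hat L^m\|\le K^m\varepsilon . \tag{9}
$$

*For local neutral $A,B$ of zero mean,*

$$
\big|\langle A_g,(\hat U^m-\hat L^{m-1}\hat P\hat U)B_f\rangle\big|\le K'K^m\varepsilon\,\|f\|\,\|g\| . \tag{10}
$$

*Proof.* Let $\hat G$ project onto configurations in which any two modes are more than distance 4 apart. The projector $1-\hat G$ is bounded by the operator counting close pairs, so

$$
\|(1-\hat G)\psi\|\le K\mu_0(\psi). \tag{11}
$$

On a configuration in the range of $\hat G$, the kick (3) keeps every mode and can only add factors $n_y-\rho$. It cannot lower the degree. Hence $\hat P\hat U_W\hat G(1-\hat P)=0$, and

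$$
\|\hat P\hat U\psi\|\le\|\hat P\psi\|+K\mu_0(\psi). \tag{12}
$$

Take a bilinear unit vector $\varphi$ and set $\psi_n=\hat U^{n-1}(1-\hat P)\hat U\varphi$. Then $\|\psi_n\|\le1$, $\hat P\psi_1=0$, and $\psi_n$ has degree at most $2(4d+2)^n$. Starting from Lemma 3 and iterating (8) and (12), we obtain

$$
\mu(\psi_n)+\|\hat P\psi_n\|\le K^n\varepsilon . \tag{13}
$$

For $\varphi=B_f$, the same argument gives (13) with an extra factor $K'\|f\|$.

Now put $\varphi_1=\varphi$ and $\varphi_{j+1}=\hat P\hat U\varphi_j$. Splitting according to the first exit from the bilinear sector gives the identity

$$
\hat U^m\varphi=\varphi_{m+1}+\sum_{j=1}^m\hat U^{m-j}(1-\hat P)\hat U\varphi_j . \tag{14}
$$

Every term of the sum obeys (13), with the extra factor in the case $\varphi=B_f$. Applying $\hat P$ proves (9).

For (10), note that every configuration in $(1-\hat P)A_g$ contains two modes within a distance fixed by $A$. Its overlap with any vector $\psi$ is thus at most $K'\|g\|\mu(\psi)$. The overlap of $\hat PA_g$ with $\psi$ is at most $K'\|g\|\,\|\hat P\psi\|$. Both are controlled by (13). ∎

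## IV. First Application: Correlation Functions and Stiffness

The operator $\hat L$ can be computed exactly. Let $\nu(z)$ be the number of neighbours of $z$ that are neither $0$ nor neighbours of $0$. Then $\nu(0)=0$, $\nu(z)=2d-1$ for $|z|=1$, and $\nu(z)\ge1$ for all $z\ne0$.

The kick fixes $E_{xx}$. For $x\neq y$, it multiplies $E_{xy}$ by $\nu(x-y)$ factors $e^{iVn_z}$ and equally many factors $e^{-iVn_z}$. These sit on distinct sites other than $x$ and $y$, because the factors on common neighbours cancel. The projection $\hat P$ replaces each factor by its mean. Since $|1-\rho+\rho e^{iV}|^2=r$,

$$
\hat P\hat U_WE_{xy}=r^{\nu(x-y)}E_{xy}.
$$

Fourier transform in the midpoint $(x+y)/2$, with wave vector $q$. Let $k$ be conjugate to $z=x-y$. The one-particle energy is $-t\sum_j\cos k_j$, and the free step multiplies by the phase given by the energy difference between $k+q/2$ and $k-q/2$. At wave vector $q$, therefore, $\hat L$ acts on $\ell^2(\mathbb Z^d)$ as

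$$
L_p=e^{ip\cdot v}R,\qquad p_j=2t\sin(q_j/2),\qquad v_j=\sin k_j,\qquad R\,\delta_z=r^{\nu(z)}\delta_z . \tag{15}
$$

This is a discrete-time linear Boltzmann operator, consisting of a collision followed by free flight.

The form $\langle A_g,\hat U^mB_f\rangle$ is a convolution form in $f$ and $g$, with symbol $C_{AB}(q,m)$. By Plancherel's theorem and continuity in $q$, the bounds (9) and (10) hold for the symbols at every $q$.

*Proof of (i).* The current and the kinetic energy are bilinear and supported on $|z|=1$. At $q=0$ we have $L_0=R$, and both are eigenvectors of $R$ with eigenvalue $r_1$. Their densities satisfy $\|A_f\|^2=C_A(0)\|f\|^2$, so (9) gives (i). ∎

For general observables, put $b_A(z)=\sum_y\langle E_{y+z,y},A\rangle$, which has finite support. Equation (10) gives, for $m\ge1$,

$$
C_{AB}(0,m)=\sum_z\overline{b_A(z)}\;r^{(m-1)\nu(z)}\,b_{\hat U_WB}(z)+O(K'K^m\varepsilon). \tag{16}
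$$

Thus all these correlations are asymptotically sums of the same few exponentials. In one dimension their decay factors are $1$, $r$ and $r^2$.

*Proof of (ii).* The sequence $C_A(m)$ is positive definite, and $D_A$ is the mass of its spectral measure at zero frequency. The Fejér kernel is non-negative, so for every $M\ge1$,

$$
D_A\le\frac1M\sum_{|m|<M}\Big(1-\frac{|m|}M\Big)C_A(m). \tag{17}
$$

Choose $M=\lfloor d\log t/(6\log K)\rfloor$, so that $K^M\varepsilon\le t^{-d/6}$. If $M=0$, the claims follow from $D_A\le C_A(0)$. Otherwise (i) and (17) give

$$
\frac{D_J}{C_J(0)}\le\frac{1+r_1}{(1-r_1)M}+t^{-d/6}.
$$

Since $1-r_1\ge1-r$, this is the first claim.

For general $A$, we have $b_A(0)=b_{\hat U_WA}(0)=\sqrt\chi\,\partial_\rho\omega(A)$. The term $z=0$ in (16) is therefore $\chi|\partial_\rho\omega(A)|^2$, and the other terms total at most $K'r^{m-1}$. Inserting this in (17) gives the upper bound. The lower bound is Mazur's inequality [15] for the conserved particle number. ∎

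Inequality (17) also holds in finite volume. The bound on $D_J$ therefore applies to the upper limit of the finite-size stiffnesses studied in Ref. [1].

## V. Second Application: Diffusion

*Proof of (iii).* By (9) and (15),

$$
S(q,m)=\langle\delta_0,L_p^m\delta_0\rangle+O(K^m\varepsilon).
$$

The operator $R$ fixes $\delta_0$ and has norm at most $r<1$ on its orthogonal complement. We treat small and large $p$ separately.

For $|p|\le p_0$, with $p_0$ small, analytic perturbation theory [16] gives a simple eigenvalue $\lambda(p)$ of $L_p$ near 1. The rest of the spectrum lies uniformly inside a smaller disc. Hence

$$
\langle\delta_0,L_p^m\delta_0\rangle=\zeta(p)\lambda(p)^m+O(K'\theta^m)
$$

with some $\theta<1$, where $\zeta$ is analytic and $\zeta(0)=1$. The reflection $z\to-z$ shows that $\lambda$ and $\zeta$ are even.

Write $p^2=\sum_jp_j^2$. The vector $(p\cdot v)\delta_0$ has squared norm $p^2/2$ and is supported on $|z|=1$, where $R=r_1$. Second-order perturbation theory gives

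$$
\lambda(p)=1-\frac{p^2}4-\frac{p^2}2\,\frac{r_1}{1-r_1}+O(p^4)=1-\mathcal D_0p^2+O(p^4),
$$

with $\mathcal D_0=\mathcal D/t^2$. After decreasing $p_0$ if necessary,

$$
\big|\zeta\lambda^m-e^{-m\mathcal D_0p^2}\big|\le K'(p^2+mp^4)\,e^{-m\mathcal D_0p^2/2}\le K'/m .
$$

For $|p|\ge p_0$, the number $|\langle\delta_0,e^{ip\cdot v}\delta_0\rangle|=\prod_j|\mathcal J_0(p_j)|$ is bounded away from 1. We claim that $\|Re^{ip\cdot v}R\|$ is also bounded away from 1. Indeed, $R$ almost preserves the norm of a unit vector only if that vector is close to a multiple of $\delta_0$. If $Re^{ip\cdot v}R$ almost preserved the norm of $\varphi$, then both $\varphi$ and $e^{ip\cdot v}R\varphi$ would be close to such multiples. This contradicts the bound on $\prod_j|\mathcal J_0(p_j)|$.

Thus $\|L_p^m\|$ decays exponentially, uniformly for $|p|\ge p_0$, and so does $e^{-m\mathcal D_0p^2}$. Finally, $\mathcal D_0p^2=\mathcal D\sum_j4\sin^2(q_j/2)$. ∎

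The exponential in (iii) is the Fourier transform of the lattice heat kernel. Let $t\to\infty$ and $m\to\infty$ with $m\le c\log t$, for a small $c=c(d)$. Then the density correlation approaches the solution of the diffusion equation, uniformly in $q$.

## VI. Third Application: Operator Growth and Conductivity

### A. Branching of the degree

Consider a configuration in the range of $\hat G$. By (3), each of the $2d$ neighbours of each mode independently acquires a factor $(n_y-\rho)/\sqrt\chi$, with squared amplitude $\chi|e^{iV}-1|^2=1-r$. Different initial configurations produce disjoint sets of configurations, because the singly occupied sites are unchanged.

It follows that, for $0\le z\le1$,

$$
\|z^{\mathcal N/2}\hat U_W\hat G\psi\|=\|F(z)^{\mathcal N/2}\hat G\psi\|,\qquad F(z)=z\,[\,r+(1-r)z^2\,]^{2d}.
$$

Together with (11), this gives

$$
\Big|\,\|z^{\mathcal N/2}\hat U\psi\|-\|F(z)^{\mathcal N/2}\psi\|\,\Big|\le K\mu_0(\psi). \tag{18}
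$$

For example, start from a single fermion operator, for which $\mu=0$. By (8) and (18), the generating function of its degree after $m$ kicks is the iterate $F^{\circ m}(z)$, up to $O(K^m\varepsilon)$. The degree is thus asymptotically a Galton–Watson process, with mean offspring number $1+4d(1-r)$.

### B. Weak damping and infinite times

Weak dissipation is a standard way to define Ruelle–Pollicott resonances [17]. In each period, let the Lindblad operators $\sqrt{2\eta\rho}\,c_x^\dagger$ and $\sqrt{2\eta(1-\rho)}\,c_x$ act for unit time on every site. In an even Wick monomial they damp a factor $c_x$ or $c_x^\dagger$ at rate $\eta$, and a factor $n_x-\rho$ at rate $2\eta$. We therefore define $C_J^\eta$ by replacing $\hat U$ with $\hat U_\eta=e^{-\eta\mathcal N}\hat U$.

*Proof of (iv).* Take a bilinear unit vector $\varphi$ and set $\psi_n=\hat U_\eta^{\,n-1}(1-\hat P)\hat U_\eta\varphi$. The contraction $e^{-\eta\mathcal N}$ commutes with $\hat U_T$ and $\hat P$, and it does not increase $\mu$. Hence (13) still holds.

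We have $\|\psi_{n+1}\|=\|z^{\mathcal N/2}\hat U\psi_n\|$ with $z=e^{-2\eta}$. Apply (18) repeatedly, discarding the damping at earlier steps. This yields

$$
\|\psi_{n+1}\|\le F^{\circ n}(e^{-2\eta})^{1/2}+K^n\varepsilon . \tag{19}
$$

Since $1-e^{-2\theta}\ge\frac12\min(\theta,1)$ for $\theta\ge0$,

$$
F(e^{-\theta})\le\exp[-\theta-(1-r)\min(\theta,1)].
$$

Under iteration, $\theta$ grows at least geometrically until it reaches 1, and at least linearly afterwards. There is thus an integer $n_0\le K'(1+\log\eta^{-1})$ with $F^{\circ n_0}(e^{-2\eta})\le\eta^6$.

Now $K^{n_0}$ is at most a constant times a fixed power of $1/\eta$, while $\varepsilon\le\eta^{d/(3\gamma)}$. We can therefore choose $\gamma$ so that $K^{n_0}\varepsilon\le K'\eta^3$. Then (13) and (19) give

$$
\sum_{n\le n_0}\|\hat P\psi_n\|\le K'\eta^3,\qquad\|\psi_{n_0+1}\|\le K'\eta^3 .
$$

Each later step contracts the norm by at least the factor $e^{-2\eta}$. These bounds are uniform in $\varphi$, so

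$$
\sum_{n\ge1}\|\hat P\hat U_\eta^{\,n-1}(1-\hat P)\hat U_\eta\hat P\|\le K'\eta^2 .
$$

In the damped version of (14), $\|\varphi_j\|\le e^{-2\eta(j-1)}$. Summing over $j$ costs a factor at most $K/\eta$, and so

$$
\sum_{m\ge1}\|\hat P\hat U_\eta^m\hat P-e^{-2\eta m}\hat L^m\|\le K'\eta .
$$

Evaluating on the current at $q=0$ gives (iv). ∎

In the normalization of Ref. [1], the d.c. conductivity at small inverse temperature $\beta$ is $\sigma=\frac\beta2\sum_{m\in\mathbb Z}C_J^\eta(|m|)$. Part (iv) gives

$$
\sigma=\beta\left[\frac\chi4\,\frac{1+r_1}{1-r_1}+O(\eta)\right],\qquad t^{-\gamma}\le\eta\le1 .
$$

Free fermions would give $\sigma$ of order $\beta/\eta$. The finite limit is thus produced by the interaction. It satisfies the Einstein relation $\mathcal D=t^2\sigma/(\beta\chi)$ with the diffusion constant of the isolated system.

## VII. Conclusions and Discussion

We have proved an asymptotic form of the strong-kick picture found numerically in Ref. [1], and extended it to every dimension, density and non-trivial interaction. The decay rate, previously a fitted number, is

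$$
-(2d-1)\log\big[1-4\rho(1-\rho)\sin^2(V/2)\big].
$$

The same rate determines the diffusion constant and the conductivity. All stiffnesses tend to the values imposed by particle conservation.

The Theorem also restricts the conjectured stability of non-ergodic motion. Rescale time so that the hopping is 1 and the kicks arrive at rate $\lambda=1/t$. This is a family of locally interacting systems which reduces to free fermions at $\lambda=0$. The current is constant between kicks, so its stiffness is still given by (2). It equals $\chi/2$ at $\lambda=0$, but is at most $K'/\log(1/\lambda)$ for small $\lambda>0$.

The stiffness is therefore *discontinuous at the integrable point*. Since $K$ in (ii) is independent of $V$, this remains true if the kicks also weaken, provided $V^2\log(1/\lambda)\to\infty$. In these families the conjecture of Ref. [1] can hold only with a stiffness that tends to zero as integrability is approached.

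We have not shown that $D_J=0$ at any finite $t$, and we have not decided whether a sharp transition exists at small $t$. Our constants are not optimized, so the bounds say nothing quantitative about the moderate values of $t$ simulated in Ref. [1].

The logarithmic time window reflects a real change in the dynamics. The degree grows exponentially while the available volume grows polynomially, so the modes cannot remain isolated for much longer. At later times, hydrodynamic tails are expected to correct the pure exponential law [18]. Proving exact vanishing of the stiffness would require control of this dense regime.
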